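\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,bm}

\newcommand{\vr}{\varrho}
\newcommand{\vrs}{\varrho^*}
\newcommand{\tvr}{\tilde\varrho^*}
\newcommand{\pt}{\partial_t}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vS}{\vc{S}}
\newcommand{\vF}{\vc{F}}
\newcommand{\vG}{\vc{G}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vW}{\vc{W}}
\newcommand{\vpsi}{\bm{\psi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\Dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\dpi}{\,{\rm d}\pi}
\newcommand{\pf}{\noindent\textit{Proof.} }

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}

\title{\bfseries Two-phase flows with transported congestion:\\ existence by a single limit passage}
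\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract:} We give a short proof of the theorem of Degond, Minakowski and Zatorska on the existence of weak solutions to the compressible/incompressible Navier--Stokes system in which the maximal density is carried by the flow. The original construction has five nested levels of approximation. Here the solution is obtained in one limit from a finite system of ordinary differential equations. The densities are discretized by upwind finite volumes, and the velocity lies in a Galerkin space that contains the test functions needed for compactness. No existence or compactness theorem for compressible fluids is assumed.}

\section{Introduction}

Macroscopic models describe a dense crowd as a fluid whose density cannot exceed a threshold. Below the threshold the fluid is compressible. Where the threshold is reached, an additional pressure appears and prevents further compression. In the model of Degond, Minakowski and Zatorska \cite{DMZ}, every individual has their own threshold and carries it along. The purpose of this paper is to simplify the existence theory for that model.

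The density $\vr$, the velocity $\vu$, the congestion density $\vrs$ and the congestion pressure $\pi$ obey
\begin{subequations}\label{sys}
\begin{gather}
\pt\vr+\Div(\vr\vu)=0,\label{mass}\\
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\pi+\nabla p\Big(\frac{\vr}{\vrs}\Big)-\Div\vS(\vu)=\vc0,\label{mom}\\
\pt\vrs+\vu\cdot\nabla\vrs=0,\label{transp}\\
0\le\vr\le\vrs,\qquad \Div\vu=0\ \text{ in }\{\vr=\vrs\},\label{constr}\\
\pi\ge0,\qquad(\vrs-\vr)\pi=0,\label{compl}
\end{gather}
\end{subequations}
with the constitutive laws
\[
p(z)=z^\gamma,\quad\gamma>1,\qquad
\vS(\vu)=\mu(\nabla\vu+\nabla^T\vu)+\lambda\Div\vu\,{\rm I},\quad\mu>0,\quad\nu:=2\mu+\lambda>0.
\]

For $\vrs\equiv1$, Lions and Masmoudi \cite{LM} obtained weak solutions as limits of compressible flows with a power-law pressure whose exponent tends to infinity; see \cite{VZ} for a variant with growth. A pressure that blows up at the threshold was used instead in \cite{BPZ}, and in \cite{PZ} for $\vrs=\vrs(x)$. The transported threshold was treated in \cite{DMZ}. In several dimensions all these arguments start from weak solutions of a compressible system, whose construction is itself a long process.

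We work in $Q=(0,T)\times\Omega$, where $T>0$ is arbitrary and $\Omega\subset\R^3$ is a bounded Lipschitz domain, with $\vu=\vc0$ on $\partial\Omega$. The initial values $\vr_0,\vm_0,\vrs_0$ of $\vr,\vr\vu,\vrs$ satisfy
\begin{equation}\label{data}
\begin{gathered}
0\le\vr_0\le\vrs_0\in L^\infty(\Omega),\qquad|\{\vr_0<\vrs_0\}|>0,\qquad
\vrs_0=\tvr\ \text{ on }\{\vr_0=0\},\\
\vm_0=\sqrt{\vr_0}\,\vc q_0\quad\text{with }\vc q_0\in L^2(\Omega,\R^3),
\end{gathered}
\end{equation}
where $\tvr>0$ is a constant. In particular $\vrs_0>0$ a.e.

Since $\pi$ is a measure, the product in \eqref{compl} is defined by regularization, as in \cite{PZ,DMZ}. A \emph{mollifier} is a nonnegative $\omega\in C_c^\infty(\R\times\R^3)$ with integral one. We write $\omega_\eta=\eta^{-4}\omega(\cdot/\eta)$ and $f^\eta=f*\omega_\eta$.

\begin{df}[Weak solution]\label{Def}
A weak solution of \eqref{sys} is a quadruple with $\vrs>0$ a.e. and
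\[
\vr,\vrs\in C_w([0,T];L^\infty(\Omega)),\quad\vu\in L^2(0,T;W^{1,2}_0(\Omega,\R^3)),\quad
\vr|\vu|^2\in L^\infty(0,T;L^1(\Omega)),\quad\pi\in\mathcal M^+(Q),
\]
that has the following properties.
\begin{description}
\item[(i)] Equations \eqref{mass}--\eqref{transp} hold in $\mathcal D'(Q)$, where $\vu\cdot\nabla\vrs=\Div(\vrs\vu)-\vrs\Div\vu$.
\item[(ii)] The constraints \eqref{constr} hold almost everywhere.
\item[(iii)] For every mollifier, each of the products $(\vrs-\vr)^\eta\pi$, $(\vrs-\vr)\pi^\eta$ and $(\vrs-\vr)^\eta\pi^\eta$ tends to zero in $\mathcal D'(Q)$ as $\eta\to0$.
\end{description}
\end{df}

We prove Theorem 1 of \cite{DMZ} in the following form, which also spells out the initial conditions.

\begin{thm}\label{Th:main}
Under assumptions \eqref{data}, system \eqref{sys} has a weak solution with $\vr(0)=\vr_0$ and $\vrs(0)=\vrs_0$. The pressure $\pi$ extends to a finite nonnegative measure on $\Ov Q$ such that, with $Z=\vr/\vrs$,
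\begin{equation}\label{weakmom}
\int_Q\Big(\vr\vu\cdot(\pt+\vu\cdot\nabla)\vpsi+p(Z)\Div\vpsi-\vS(\vu):\nabla\vpsi\Big)
+\int_{\Ov Q}\Div\vpsi\dpi=-\int_\Omega\vm_0\cdot\vpsi(0)
\end{equation}
for all $\vpsi\in C_c^\infty([0,T)\times\Omega,\R^3)$. With $Z_0=\vr_0/\vrs_0$, for a.e. $\tau\in(0,T)$,
\begin{equation}\label{energy}
\int_\Omega\Big(\frac{\vr|\vu|^2}2+\frac{Z^\gamma}{\gamma-1}\Big)(\tau)+\int_0^\tau\!\!\int_\Omega\vS(\vu):\nabla\vu
\le E_0:=\int_\Omega\Big(\frac{|\vc q_0|^2}2+\frac{Z_0^\gamma}{\gamma-1}\Big).
\end{equation}
\end{thm}

\begin{rmk}
The hypotheses of Theorem 1 in the December 2016 version of \cite{DMZ} read $\vm_0=\vc0$ in $\Omega$, while its proof deals with momenta of finite kinetic energy that vanish in the vacuum. Both cases are covered by \eqref{data}. That proof also uses a positive lower bound on $\vrs_0$, which we do not need.
\end{rmk}

\begin{rmk}
If $\vm_0=\vc0$, take $\vc q_0=\vc0$. Since $Z(\tau)\rightharpoonup Z_0$ (see \eqref{conv} below), convexity and \eqref{energy} show that $\vr\vu(\tau)\to\vc0$ in $L^2(\Omega)$ as $\tau\to0$ outside a null set. For general $\vm_0$, the measure in \eqref{weakmom} is allowed to charge $\{t=0\}$. This is the impulse needed when $\vm_0$ compresses a region that is already congested.
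\end{rmk}

Following \cite{DMZ,M3NPZ}, we use the fraction $Z=\vr/\vrs$ as an unknown in place of $\vrs$. It should solve the continuity equation, and by \eqref{data} its initial value satisfies
\begin{equation}\label{dataZ}
0\le Z_0\le1,\qquad\int_\Omega Z_0<|\Omega|,\qquad\vr_0\le MZ_0,\qquad M:=\max\{\|\vrs_0\|_{L^\infty},\tvr\}.
\end{equation}
The construction in \cite{DMZ} removes, one after another, a Galerkin approximation, an artificial diffusion, a truncation of the singular pressure, an artificial pressure, and the singular pressure itself. The first two limits are taken from \cite{M3NPZ}. The later ones need an equi-integrability estimate for the singular pressure and a regularity argument to define $Z\pi$, both based on \cite{PZ}. Three observations reduce all this to one limit.
\begin{itemize}
\item If $Z$ is piecewise constant on a grid of size $h$, the energy alone keeps it away from the singularity of the pressure $hZ^2/(1-Z)$. All densities are then bounded from the start, and no truncation or artificial pressure is required.
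\item The estimate of the pressure and the compactness of $Z$ use two test functions that depend affinely on $Z$. They now range over a finite-dimensional space, which we include in the Galerkin space. Both arguments therefore apply directly to the ordinary differential equations.
\item The limit equation is tested only with smooth functions. One identity then gives both the strong convergence of $Z$ and \eqref{compl}, with no prior definition of $Z\pi$.
\end{itemize}

The other ideas are borrowed. The upwind scheme and its discrete renormalization are standard in the numerical analysis of compressible flows \cite{GHL,Ka,FKP}. In particular, Karper \cite{Ka} constructed weak solutions of the unconstrained barotropic system, for $\gamma>3$, as limits of such a scheme coupled with Crouzeix--Raviart elements. Singular pressures were used in schemes for congestion in \cite{DHN}. Perrin and Saleh \cite{PS} analysed staggered schemes with a singular pressure and a constant threshold, and took the congestion limit in the discrete equations. The compactness argument is Lions' method of the effective viscous flux \cite{Li}, as applied to congestion in \cite{LM,PZ,DMZ}, and $\vrs$ is recovered as in \cite{M3NPZ,DMZ}. We prove everything that we use from these works. Apart from basic functional analysis, we quote only three linear facts: the Calder\'on--Zygmund inequality, the bounds on the Bogovskii operator, and the Friedrichs commutator lemma. We do not reprove the results of \cite{DMZ} on the compressible system with singular pressure, since that system does not appear here.

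Section \ref{Sec:h} constructs the approximate solutions and estimates them. In Section \ref{Sec:lim} we let $h\to0$. In Section \ref{Sec:rec} we return from $Z$ to $\vrs$ and finish the proof of Theorem \ref{Th:main}.

\section{The approximate solutions for $h$ fixed}\label{Sec:h}

Throughout, $h=1/n$ with $n\ge2$, constants $C$ do not depend on $h$, and $a^\pm=\max\{\pm a,0\}$. Velocities and initial data are extended by zero outside $\Omega$. For $\vu,\vpsi\in W^{1,2}_0(\Omega,\R^3)$, integration by parts gives
\begin{equation}\label{visc}
\int_\Omega\vS(\vu):\nabla\vpsi=\int_\Omega\big(\mu\Curl\vu\cdot\Curl\vpsi+\nu\Div\vu\Div\vpsi\big).
\end{equation}
For $\vpsi=\vu$ this is at least $\min\{\mu,\nu\}\|\nabla\vu\|_{L^2}^2$.

\subsection{Formulation of the scheme}

We use two right inverses of the divergence. The first is $\nabla\Delta^{-1}$, where $\Delta^{-1}$ is the convolution with $-1/(4\pi|x|)$ on $\R^3$. By the Calder\'on--Zygmund inequality, the operators $\partial_i\partial_j\Delta^{-1}$, and hence $\Rz=\nabla\Delta^{-1}\Div$, are bounded on $L^q(\R^3)$ for $1<q<\infty$. Since $\Delta=\nabla\Div-\Curl\Curl$, it follows that
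\begin{equation}\label{CZ}
\|\nabla\vV\|_{L^q}\le C\big(\|\Div\vV\|_{L^q}+\|\Curl\vV\|_{L^q}\big),\qquad\vV\in W^{1,q}(\R^3,\R^3).
\end{equation}
The second is the Bogovskii operator \cite[Lemma 3.17]{NS}, composed with subtraction of the mean. It is a linear operator $\B$, bounded from $L^q(\Omega)$ to $W^{1,q}_0(\Omega,\R^3)$ for $1<q<\infty$, such that
\begin{equation}\label{Bog}
\Div\B[f]=f-\frac1{|\Omega|}\int_\Omega f,\qquad\|\B[\Div\vc g]\|_{L^2(\Omega)}\le C\|\vc g\|_{L^2(\Omega)}.
\end{equation}
The inequality holds whenever $\vc g$ has compact support in $\Omega$ and $\vc g,\Div\vc g\in L^2$.

\medskip
\noindent\textbf{The densities.} Divide $\R^3$ into a grid of open cubes of side $h$, and let $\Pi_h$ denote averaging over the cubes. Let $Y_h$ be the finite-dimensional space of functions that are constant on each cube and vanish on the cubes disjoint from $\Omega$. The index $e$ runs over the six vectors $\pm e_1,\pm e_2,\pm e_3$. For $x$ in a cube $K$, let $\sigma_e$ be the face of $K$ with outer normal $e$. Given $f\in Y_h$ and $\vu\in W^{1,2}_0(\Omega,\R^3)$, put
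\[
f_e(x)=f(x+he),\qquad v_e(x)=\frac1{h^2}\int_{\sigma_e}\vu\cdot e\,{\rm d}S,\qquad\theta_e(x)=1-\frac{{\rm dist}(x,\sigma_e)}h.
\]
The upwind approximation of $f\vu$, written as a Raviart--Thomas field, is
\begin{equation}\label{flux}
\vF(f,\vu)=\sum_e\theta_e\,\big(fv_e^+-f_ev_e^-\big)\,e=\sum_e\theta_e\,\big(fv_e+(f-f_e)v_e^-\big)\,e .
\end{equation}
Its normal component on a face is the mean normal velocity times the value of $f$ in the upstream cube. This is the same from both sides, so in $\mathcal D'(\R^3)$
\begin{equation}\label{divF}
\Div\vF(f,\vu)=\frac1h\sum_e\big(fv_e^+-f_ev_e^-\big)=f\,\Pi_h\Div\vu+\frac1h\sum_e(f-f_e)v_e^-.
\end{equation}
All $v_e$ vanish on the cubes disjoint from $\Omega$. Hence $\Div\vF(f,\vu)$ belongs to $Y_h$ and has integral zero.

\medskip
\noindent\textbf{The velocities.} Fix a sequence $(\vpsi^j)$ in $C_c^\infty(\Omega,\R^3)$ that is dense in this space for the $C^1(\Ov\Omega)$ norm. Fix also $\zeta_k\in C_c^\infty(\Omega)$ with $0\le\zeta_k\le1$, such that each compact subset of $\Omega$ lies in $\{\zeta_k=1\}$ for large $k$. By \eqref{dataZ} we may assume that
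\[
c_0:=\frac1{|\Omega|}\int_\Omega(\zeta_1-Z_0)>0.
\]
The Galerkin space is the finite-dimensional subspace of $W^{1,3}_0(\Omega,\R^3)$ given by
\begin{equation}\label{Xh}
X_h={\rm span}\big\{\vpsi^j,\ \ \B[\zeta_1f],\ \ \zeta_k\nabla\Delta^{-1}f\ :\ j,k\le1/h,\ f\in Y_h\big\}.
\end{equation}

\medskip
\noindent\textbf{The equations.} For $(\vr_h,Z_h,\vu_h)\in Y_h\times Y_h\times X_h$ we abbreviate
\[
\vm_h=(\vr_h+h)\vu_h,\quad\vF_h=\vF(\vr_h,\vu_h),\quad\vG_h=\vF(Z_h,\vu_h),\quad
\pi_h=\frac{hZ_h^2}{1-Z_h},\quad P_h=|Z_h|^\gamma+\pi_h.
\]
The approximate problem is
\begin{subequations}\label{ode}
\begin{gather}
\pt\vr_h+\Div\vF_h=0,\qquad\pt Z_h+\Div\vG_h=0,\label{ode1}\\
\Dt\int_\Omega\vm_h\cdot\vpsi=\int_\Omega\Big(\vu_h\cdot(\vF_h\cdot\nabla)\vpsi+P_h\Div\vpsi-\vS(\vu_h):\nabla\vpsi\Big)\quad\text{for all }\vpsi\in X_h.\label{ode2}
\end{gather}
\end{subequations}
Its initial values are determined by
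\begin{equation}\label{odedata}
\begin{gathered}
\vr_h(0)=(1-h)\Pi_h\vr_0,\qquad Z_h(0)=(1-h)\Pi_hZ_0,\\
\int_\Omega\vm_h(0)\cdot\vpsi=\int_\Omega\sqrt{\vr_h(0)+h}\;\vc q_0\cdot\vpsi\quad\text{for all }\vpsi\in X_h.
\end{gathered}
\end{equation}

\begin{thm}\label{Th:h}
Problem \eqref{ode}--\eqref{odedata} has a solution in $C^1([0,T];Y_h\times Y_h\times X_h)$. It satisfies
\begin{gather}
0\le Z_h<1,\qquad0\le\vr_h\le MZ_h,\label{point}\\
\|\vu_h\|_{L^2(0,T;W^{1,2}_0(\Omega))}+\|\vm_h\|_{L^\infty(0,T;L^2(\Omega))}\le C,\label{unif}\\
\vc r_h:=\vF_h-\vm_h\to\vc0,\quad\vc s_h:=\vG_h-Z_h\vu_h\to\vc0\quad\text{in }L^2((0,T)\times\R^3)\text{ as }h\to0,\label{cons}\\
\|P_h\|_{L^1(Q)}\le C.\label{PL1}
\end{gather}
\end{thm}

The proof occupies the rest of this section.

\subsection{The discrete continuity equation}

\begin{lemma}\label{L:up}
Let $\vu$ be continuous in time with values in $X_h$, and let $f(t)\in Y_h$ solve $\pt f+\Div\vF(f,\vu)=0$. Then $\int_{\R^3}f$ is constant and
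\begin{equation}\label{contr}
\int_{\R^3}f^+(t)\le\int_{\R^3}f^+(0).
\end{equation}
If $b$ is convex and $C^1$ on an interval containing the values of $f$, and $b(0)=0$, then
\begin{equation}\label{ren_h}
\Dt\int_{\R^3}b(f)+\int_\Omega\big(fb'(f)-b(f)\big)\Div\vu
=-\frac1h\sum_e\int_{\R^3}\big(b(f_e)-b(f)-b'(f)(f_e-f)\big)v_e^-\le0.
\end{equation}
\end{lemma}

\pf The integral of $f$ is constant because $\Div\vF$ has integral zero. By \eqref{divF}, the values of $f$ solve a linear system of ordinary differential equations whose off-diagonal coefficients $v_e^-/h$ are nonnegative. Such a system preserves order. The solution starting from $f^+(0)$ therefore dominates both $f$ and $0$, which gives \eqref{contr}. Finally, \eqref{divF} applied to $f$ and to $b(f)\in Y_h$ yields
\begin{align*}
\Dt\int_{\R^3}b(f)&=-\int_\Omega fb'(f)\Div\vu-\frac1h\sum_e\int_{\R^3}b'(f)(f-f_e)v_e^-,\\
0&=\int_\Omega b(f)\Div\vu+\frac1h\sum_e\int_{\R^3}\big(b(f)-b(f_e)\big)v_e^-.
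\end{align*}
The sum of these two lines is \eqref{ren_h}. $\Box$

\subsection{Estimates uniform in $h$}

\subsubsection{The energy and global existence}

On the open set $\{\vr_h>-h,\ Z_h<1\}$ of $Y_h\times Y_h\times X_h$, the form $\int_\Omega(\vr_h+h)\vu\cdot\vpsi$ is positive definite on $X_h$. There \eqref{ode} can be solved for the time derivatives, and the resulting vector field is locally Lipschitz. The Picard--Lindel\"of theorem gives a maximal solution. Applying \eqref{contr} to $-\vr_h$ and to $\vr_h-MZ_h$ proves \eqref{point} on its interval of existence.

Take $\vpsi=\vu_h(t)$ in \eqref{ode2}. By \eqref{ode1} we have $\frac12\int_\Omega\pt\vr_h|\vu_h|^2=\int_\Omega\vu_h\cdot(\vF_h\cdot\nabla)\vu_h$, and so
\[
\Dt\int_\Omega\frac12(\vr_h+h)|\vu_h|^2+\int_\Omega\vS(\vu_h):\nabla\vu_h=\int_\Omega P_h\Div\vu_h.
\]
The function
\[
H_h(z)=\frac{z^\gamma}{\gamma-1}-hz\log(1-z)
\]
is convex on $[0,1)$, and $Z_hH_h'(Z_h)-H_h(Z_h)=P_h$. Thus \eqref{ren_h} bounds the right-hand side above by $-\Dt\int_{\R^3}H_h(Z_h)$. At $t=0$, the choice $\vpsi=\vu_h(0)$ in \eqref{odedata} gives $\int_\Omega(\vr_h+h)|\vu_h|^2\le\int_\Omega|\vc q_0|^2$. Using also Jensen's inequality and $Z_h(0)\le1-h$, we obtain
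\begin{equation}\label{energy_h}
\int_\Omega\frac12(\vr_h+h)|\vu_h|^2(\tau)+\int_{\R^3}H_h(Z_h(\tau))+\int_0^\tau\!\!\int_\Omega\vS(\vu_h):\nabla\vu_h\le E_0+|\Omega|\,h|\log h|.
\end{equation}
For fixed $h$, this bounds $\vu_h$ in $X_h$. It also gives $H_h(Z_h)\le Ch^{-3}$ on each cube, which keeps $Z_h$ away from $1$. The solution thus stays in a compact subset of the open set above, and exists on $[0,T]$. The bounds \eqref{unif} follow from \eqref{energy_h}, \eqref{visc} and \eqref{point}.

\subsubsection{The consistency of the fluxes}

Let $f$ be $\vr_h$ or $Z_h$, and let $v_e$ correspond to $\vu_h$. In this step, unmarked norms and integrals are taken over $(0,T)\times\R^3$; all functions are supported in a fixed bounded set. Since $\theta_e+\theta_{-e}=1$, we have $\vu_h=\sum_e\theta_e(\vu_h\cdot e)e$. Comparison with \eqref{flux} gives
\begin{equation}\label{err}
|\vF(f,\vu_h)-f\vu_h|\le C\sum_e|v_e-\vu_h\cdot e|+\sum_e|f-f_e|\,w_e,\qquad w_e:=(\vu_h\cdot e)^-.
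\end{equation}
On each cube, $v_e-\vu_h\cdot e$ has mean zero over one face. The Poincar\'e inequality and \eqref{unif} yield
\[
\|v_e^--w_e\|_{L^2}\le\|v_e-\vu_h\cdot e\|_{L^2}\le Ch\|\nabla\vu_h\|_{L^2}\le Ch.
\]
Integrating \eqref{ren_h} with $b(z)=z^2$ in time, we get $\iint(f-f_e)^2v_e^-\le Ch$, and hence $\iint(f-f_e)^2w_e\le Ch$. Moreover $\|\vu_h(t)\|_{L^2(\Omega)}\le Ch^{-1/2}$ by \eqref{energy_h}, so that
\[
\iint|\vu_h|^3\le\int_0^T\|\vu_h\|_{L^2(\Omega)}^{3/2}\|\vu_h\|_{L^6(\Omega)}^{3/2}\,{\rm d}t\le Ch^{-3/4}.
\]
By the Cauchy--Schwarz inequality,
\[
\iint(f-f_e)^2w_e^2\le C\Big(\iint(f-f_e)^2w_e\Big)^{1/2}\Big(\iint|\vu_h|^3\Big)^{1/2}\le Ch^{1/8}.
\]
Thus the right-hand side of \eqref{err} tends to zero in $L^2$. So does $h\vu_h$, and \eqref{cons} follows.

From now on we use \eqref{ode2} in integrated form: for all $\vpsi\in C^1([0,T];X_h)$,
\begin{equation}\label{mom_h}
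\Big[\int_\Omega\vm_h\cdot\vpsi\Big]_0^T=\int_Q\Big(\vm_h\cdot(\pt+\vu_h\cdot\nabla)\vpsi+P_h\Div\vpsi-\vS(\vu_h):\nabla\vpsi\Big)+\int_Q\vu_h\cdot(\vc r_h\cdot\nabla)\vpsi.
\end{equation}
Since $\vu_h$ is bounded in $L^2(0,T;L^6(\Omega))$, the last term satisfies
\begin{equation}\label{rem}
\Big|\int_Q\vu_h\cdot(\vc r_h\cdot\nabla)\vpsi\Big|\le C\|\vc r_h\|_{L^2(Q)}\|\nabla\vpsi\|_{L^\infty(0,T;L^3(\Omega))}.
\end{equation}

\subsubsection{The bound on the pressure}

The constant $1$ agrees on $\Omega$ with an element of $Y_h$. Hence $\vpsi=\B[\zeta_1(Z_h-1)]$ is admissible in \eqref{mom_h}. It is bounded in $L^\infty(0,T;W^{1,3}_0(\Omega))$, and
\[
\pt\vpsi=\B[\nabla\zeta_1\cdot\vG_h]-\B[\Div(\zeta_1\vG_h)]
\]
is bounded in $L^2(Q)$ by \eqref{Bog}, \eqref{unif} and \eqref{cons}. By \eqref{unif} and \eqref{rem}, every term of \eqref{mom_h} that does not contain $P_h$ is bounded. Therefore $\int_QP_h\Div\vpsi\le C$. Since $\int_\Omega\zeta_1Z_h\le\int_{\R^3}Z_h\le\int_\Omega Z_0$, we have
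\[
\Div\vpsi=\frac1{|\Omega|}\int_\Omega\zeta_1(1-Z_h)-\zeta_1(1-Z_h)\ge c_0-(1-Z_h).
\]
As $P_h\ge0$ and $(1-Z_h)P_h\le2$, it follows that $c_0\int_QP_h\le C+2|Q|$. This proves \eqref{PL1} and Theorem \ref{Th:h}. $\Box$

\section{The limit $h\to0$}\label{Sec:lim}

\subsection{Weak convergence}

For $\varphi\in C_c^\infty(\R^3)$, the functions $t\mapsto\int\vr_h\varphi$ and $t\mapsto\int Z_h\varphi$ are bounded in $W^{1,2}(0,T)$, by \eqref{ode1} and Theorem \ref{Th:h}. The Arzel\`a--Ascoli theorem and weak compactness give a subsequence along which
\begin{equation}\label{conv}
\begin{aligned}
&\vr_h\to\vr,\quad Z_h\to Z&&\text{in }C_w([0,T];L^\infty(\R^3)),\\
&\vu_h\to\vu&&\text{weakly in }L^2(0,T;W^{1,2}_0(\Omega,\R^3)),\\
&\pi_h\to\pi&&\text{weakly-* in }\mathcal M^+(\Ov Q).
\end{aligned}
\end{equation}
The first line means that the integrals against any function in $L^1(\R^3)$ converge uniformly in $t$. The limits $\vr,Z$ vanish outside $\Omega$, start from $\vr_0,Z_0$, and satisfy $0\le Z\le1$ and $0\le\vr\le MZ$ at every time. We may also assume that $p(Z_h)$, $Z_hp(Z_h)$ and $Z_h\Div\vu_h$ converge weakly in $L^2(Q)$. Their limits are denoted by $\Ov p$, $\Ov{Zp}$ and $\Ov{Z\Div\vu}$.

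Products are handled by the following form of \cite[Lemma 5.1]{Li}, in which the functions may be vector-valued.

\begin{lemma}\label{L:prod}
Let $f_h\to f$ weakly in $L^2(Q)$ and $g_h\to g$ weakly in $L^2(0,T;W^{1,3/2}(\Omega))$. Suppose that $(\varphi^j)$ is dense in $L^2(\Omega)$ and that, for each $j$, the functions $t\mapsto\int_\Omega f_h\cdot\varphi^j$ stay bounded in $W^{1,1}(0,T)$ as $h\to0$. Then $\int_Qf_h\cdot g_h\to\int_Qf\cdot g$.
\end{lemma}

\pf Let $J_N$ be the orthogonal projection of $L^2(\Omega)$ onto the span of $\varphi^1,\dots,\varphi^N$. The embedding $W^{1,1}(0,T)\subset L^2(0,T)$ is compact, so $J_Nf_h\to J_Nf$ strongly in $L^2(Q)$. The embedding $W^{1,3/2}(\Omega)\subset L^2(\Omega)$ is also compact, so the norm $\delta_N$ of ${\rm Id}-J_N$ between these two spaces tends to zero. We have $|\int_Q(f_h-J_Nf_h)\cdot g_h|=|\int_Qf_h\cdot(g_h-J_Ng_h)|\le C\delta_N$, and likewise for $f,g$. Let $h\to0$ and then $N\to\infty$. $\Box$

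\medskip
Taking $f_h=\vr_h$ or $Z_h$, and $g_h=\vu_h\cdot\vpsi$ with $\vpsi$ smooth, we find that $\vr_h\vu_h\to\vr\vu$ and $Z_h\vu_h\to Z\vu$ weakly in $L^2(Q)$. Hence $\vm_h\to\vr\vu$ weakly, and \eqref{ode1} and \eqref{cons} give
\begin{equation}\label{cont}
\pt\vr+\Div(\vr\vu)=0,\qquad\pt Z+\Div(Z\vu)=0\qquad\text{in }\mathcal D'((0,T)\times\R^3).
\end{equation}
By \eqref{ode2} and Theorem \ref{Th:h}, the function $t\mapsto\int_\Omega\vm_h\cdot\vpsi^j$ is bounded in $W^{1,1}(0,T)$ for $h\le1/j$. The lemma therefore also shows that
\begin{equation}\label{mprod}
\int_Q\vm_h\cdot\vc g_h\to\int_Q\vr\vu\cdot\vc g\qquad\text{whenever }\vc g_h\to\vc g\text{ weakly in }L^2(0,T;W^{1,3/2}(\Omega,\R^3)).
\end{equation}
Using \eqref{mprod}, \eqref{rem} and \eqref{odedata}, we pass to the limit in \eqref{mom_h} with $\vpsi=\phi(t)\vpsi^j(x)$, $\phi\in C_c^\infty([0,T))$:
\begin{equation}\label{mom_bar}
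\int_Q\Big(\vr\vu\cdot(\pt+\vu\cdot\nabla)\vpsi+\Ov p\Div\vpsi-\vS(\vu):\nabla\vpsi\Big)+\int_{\Ov Q}\Div\vpsi\dpi=-\int_\Omega\vm_0\cdot\vpsi(0).
\end{equation}
By linearity and density in the $C^1(\Ov Q)$ norm, this holds for all $\vpsi\in C_c^\infty([0,T)\times\Omega,\R^3)$.

To obtain \eqref{energy}, drop the logarithmic part of $H_h$ from \eqref{energy_h}, multiply by a smooth $\phi(\tau)\ge0$ and integrate in $\tau$. The kinetic term converges by \eqref{mprod} with $\vc g_h=\phi\vu_h$, and the other two terms are weakly lower semicontinuous. In particular,
\begin{equation}\label{kin}
\vr|\vu|^2\in L^\infty(0,T;L^1(\Omega))\cap L^1(0,T;L^3(\Omega))\subset L^{5/3}(Q).
\end{equation}

We shall also need \eqref{cont} in the renormalized form of DiPerna and Lions. Let a subscript $\varepsilon$ denote mollification in $x$ only. The Friedrichs commutator lemma \cite[Lemma II.1]{DPL} states that if $f$ is bounded and $\vu\in L^2(0,T;W^{1,2}(\R^3,\R^3))$, both with bounded support, then $\Div(f_\varepsilon\vu)-\Div(f\vu)_\varepsilon\to0$ in $L^1((0,T)\times\R^3)$. Thus $\vr_\varepsilon$ and $Z_\varepsilon$, which are absolutely continuous on $[0,T]$, solve \eqref{cont} up to errors that vanish in $L^1$. Let $b$ be $C^1$ near $[0,M]\times[0,1]$. Applying the chain rule to $b(\vr_\varepsilon,Z_\varepsilon)$ and letting $\varepsilon\to0$, we get, with $b=b(\vr,Z)$,
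\begin{equation}\label{ren}
\Big[\int_{\R^3}b\,\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_{\R^3}\Big(b\,(\pt+\vu\cdot\nabla)\varphi+\big(b-\vr\,\partial_\vr b-Z\,\partial_Zb\big)\varphi\Div\vu\Big)
\end{equation}
for every $\tau\in[0,T]$ and $\varphi\in C_c^\infty([0,T]\times\R^3)$.

\subsection{The effective viscous flux}

The next lemma is a case of the commutator estimate used in \cite{Li}. It can be checked by computing a divergence and a curl.

\begin{lemma}\label{L:comm}
Let $\vc v\in W^{1,2}(\R^3,\R^3)$ and $f\in L^6(\R^3)$ have compact support. Then the field $\vV=(\vc v\cdot\nabla)\nabla\Delta^{-1}f-\Rz(f\vc v)$ satisfies $\|\vV\|_{W^{1,3/2}(\R^3)}\le C\|\vc v\|_{W^{1,2}}\|f\|_{L^6}$.
\end{lemma}

\pf Put $\vW=\nabla\Delta^{-1}f$, so that $\|\nabla\vW\|_{L^6}\le C\|f\|_{L^6}$. H\"older's inequality bounds $\vV$ in $L^{3/2}$. By density we may assume that $\vc v$ and $f$ are smooth. Since $\Div\vW=f$ and $\Curl\vW=\vc0$,
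\[
\Div\vV=\sum_j\nabla v_j\cdot\partial_j\vW-f\Div\vc v,\qquad\Curl\vV=\sum_j\nabla v_j\times\partial_j\vW.
\]
Both are bounded in $L^{3/2}$ by $C\|\nabla\vc v\|_{L^2}\|f\|_{L^6}$, and \eqref{CZ} applies. $\Box$

\begin{lemma}\label{L:evf}
Let $\chi(t,x)=\phi(t)\zeta_k(x)$, with $\phi\in C_c^\infty((0,T))$ and $k\ge1$. For every mollifier,
\begin{equation}\label{evf}
\lim_{\eta\to0}\int_Q\chi(1-Z^\eta)\dpi+\int_Q\chi\big(\Ov{Zp}-Z\Ov p\big)=\nu\int_Q\chi\big(\Ov{Z\Div\vu}-Z\Div\vu\big).
\end{equation}
\end{lemma}

\pf Put $\vW_h=\nabla\Delta^{-1}Z_h$ and $\vW=\nabla\Delta^{-1}Z$. Their gradients are bounded in $L^\infty(0,T;L^6(\R^3))$. Also $\pt\vW_h=-\Rz\vG_h$, and $\pt\vW=-\Rz(Z\vu)$ is square integrable. The translates of the kernel of $\nabla\Delta^{-1}$ by points of $\Ov\Omega$ form a compact subset of $L^1$ of any ball. So \eqref{conv} implies that $\vW$ is continuous and that $\vW_h\to\vW$ uniformly on $\Ov Q$.

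\medskip
\noindent\textit{Step 1: the approximate equation.} By \eqref{Xh}, the field $\chi\vW_h$ is admissible in \eqref{mom_h} for $h\le1/k$. Its divergence is $\chi Z_h+\nabla\chi\cdot\vW_h$ and its curl is $\nabla\chi\times\vW_h$. By \eqref{visc} and \eqref{rem},
\begin{equation}\label{test}
\begin{split}
\int_Q\chi Z_h(P_h-\nu\Div\vu_h)={}&\int_Q\Big(\mu\Curl\vu_h\cdot(\nabla\chi\times\vW_h)-(P_h-\nu\Div\vu_h)\nabla\chi\cdot\vW_h\Big)\\
&-\int_Q\vm_h\cdot(\pt+\vu_h\cdot\nabla)(\chi\vW_h)+o(1).
\end{split}
\end{equation}
The first integral on the right converges because $\vW_h$ converges uniformly. In the second, write
\[
(\pt+\vu_h\cdot\nabla)(\chi\vW_h)=\vc g_h-\chi\Rz\vc s_h,\qquad
\vc g_h=(\pt\chi+\vu_h\cdot\nabla\chi)\vW_h+\chi\big((\vu_h\cdot\nabla)\vW_h-\Rz(Z_h\vu_h)\big).
\]
Here $\Rz\vc s_h\to\vc0$ in $L^2$ by \eqref{cons}, and $\vc g_h$ is bounded in $L^2(0,T;W^{1,3/2}(\Omega))$ by Lemma \ref{L:comm}. The weak limit of $\vc g_h$ is $(\pt+\vu\cdot\nabla)(\chi\vW)$. Indeed, each component $a_h$ of $\chi\vW_h$ converges uniformly, so we may pass to the limit in $\pt a_h+\Div(a_h\vu_h)-a_h\Div\vu_h$ in $\mathcal D'(Q)$. Hence \eqref{mprod} applies. On the left of \eqref{test} we use $Z_h\pi_h=\pi_h-hZ_h^2$. The limit of \eqref{test} is therefore
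\begin{equation}\label{step1}
\int_Q\chi\dpi+\int_Q\chi\big(\Ov{Zp}-\nu\Ov{Z\Div\vu}\big)=\Lambda(\vW),
\end{equation}
where
\[
\Lambda(\bm\Phi)=\int_Q\Big(\mu\Curl\vu\cdot(\nabla\chi\times\bm\Phi)-(\Ov p-\nu\Div\vu)\nabla\chi\cdot\bm\Phi-\vr\vu\cdot(\pt+\vu\cdot\nabla)(\chi\bm\Phi)\Big)-\int_Q\nabla\chi\cdot\bm\Phi\dpi.
\]

\noindent\textit{Step 2: the limit equation.} For small $\eta$, the field $\chi\vW^\eta$ belongs to $C_c^\infty(Q,\R^3)$. Near the support of $\chi$ we have $\Div\vW^\eta=Z^\eta$ and $\Curl\vW^\eta=\vc0$. So \eqref{mom_bar} and \eqref{visc} give
\begin{equation}\label{step2}
\int_Q\chi Z^\eta\dpi+\int_Q\chi Z^\eta\big(\Ov p-\nu\Div\vu\big)=\Lambda(\vW^\eta).
\end{equation}
On the support of $\chi$, we have $\vW^\eta\to\vW$ uniformly, $\pt\vW^\eta\to\pt\vW$ in $L^2$, and $\nabla\vW^\eta\to\nabla\vW$ and $Z^\eta\to Z$ in $L^6$. Together with \eqref{kin}, this shows that $\Lambda(\vW^\eta)\to\Lambda(\vW)$. Subtracting \eqref{step2} from \eqref{step1} and letting $\eta\to0$ proves \eqref{evf}. $\Box$

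\subsection{Strong convergence of $Z_h$ and the congestion relation}

We first determine the sign of the right-hand side of \eqref{evf} without the cut-off. Use $b(z)=z\log(z+\delta)$ in \eqref{ren_h}, and also in \eqref{ren} with $\varphi=1$ on $\Ov Q$. This function is convex, and $zb'-b=z^2/(z+\delta)$. Letting $\delta\to0$ we obtain
\[
\int_QZ_h\Div\vu_h\le-\Big[\int_{\R^3}Z_h\log Z_h\Big]_0^T,\qquad\int_QZ\Div\vu=-\Big[\int_{\R^3}Z\log Z\Big]_0^T.
\]
Now $Z_h(0)\to Z_0$ strongly in $L^1$, $Z_h(T)\to Z(T)$ weakly, and $z\log z$ is convex. Consequently
\begin{equation}\label{sign}
\int_Q\big(\Ov{Z\Div\vu}-Z\Div\vu\big)\le0.
\end{equation}

On the left of \eqref{evf}, both $1-Z^\eta$ and $\Ov{Zp}-Z\Ov p$ are nonnegative. For the latter, note that it is the weak limit of
\begin{equation}\label{mono}
\big(p(Z_h)-p(Z)\big)(Z_h-Z)\ge|Z_h-Z|^{\gamma+1}.
\end{equation}
Given a compact set $K\subset Q$, apply Lemma \ref{L:evf} with cut-offs $0\le\chi\le1$ that equal $1$ on $K$ and tend to $1$ pointwise in $Q$. By \eqref{sign},
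\[
\limsup_{\eta\to0}\int_K(1-Z^\eta)\dpi+\int_K\big(\Ov{Zp}-Z\Ov p\big)\le0.
\]
Both terms must vanish. From the second and \eqref{mono}, $Z_h\to Z$ strongly in $L^{\gamma+1}(Q)$. Thus $\Ov p=p(Z)$, and \eqref{mom_bar} becomes \eqref{weakmom}. From the first,
\begin{equation}\label{complZ}
\lim_{\eta\to0}\int_K(1-Z)^\eta\dpi=0\qquad\text{for every compact }K\subset Q\text{ and every mollifier.}
\end{equation}

\section{Recovery of the congestion density}\label{Sec:rec}

It remains to construct $\vrs$ with $Z=\vr/\vrs$ and to verify Definition \ref{Def}. We first check that $\vr(t)$ and $Z(t)$ have the same zero set for each $t$. One inclusion follows from $\vr\le MZ$. For the other, apply \eqref{contr} to $Z_h-k\vr_h$ and use Jensen's inequality at $t=0$. With $A=\{x\in\Omega:\vr(t,x)=0\}$, this gives
\[
\int_AZ(t)=\lim_{h\to0}\int_A(Z_h-k\vr_h)(t)\le\int_\Omega(Z_0-k\vr_0)^+.
\]
The right-hand side tends to zero as $k\to\infty$, because $Z_0=0$ where $\vr_0=0$. For every $t\in[0,T]$ we now set
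\[
\vrs=\frac\vr Z\quad\text{on }\{Z>0\},\qquad\vrs=\tvr\quad\text{on }\{Z=0\}.
\]
Then $0<\vrs\le M$, $Z=\vr/\vrs$ and $0\le\vr\le\vrs$ almost everywhere, and $\vrs(0)=\vrs_0$ by \eqref{data}.

\medskip
\noindent\textit{The transport equation.} As in \cite{M3NPZ,DMZ}, take $b=(\vr+\delta\tvr)/(Z+\delta)$ in \eqref{ren}. As $\delta\to0$, we have $b\to\vrs$ and
\[
|\vr\,\partial_\vr b+Z\,\partial_Zb|=\frac{\delta\,|\vr-\tvr Z|}{(Z+\delta)^2}\le\frac{M\delta Z}{(Z+\delta)^2}\to0,
\]
both pointwise and boundedly. Hence, for all $\tau\in[0,T]$ and $\varphi\in C_c^\infty([0,T]\times\Omega)$,
\[
\Big[\int_\Omega\vrs\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\vrs\big(\pt\varphi+\vu\cdot\nabla\varphi+\varphi\Div\vu\big).
\]
This is \eqref{transp}. The right-hand side is continuous in $\tau$ and $\vrs$ is bounded, so $\vrs\in C_w([0,T];L^\infty(\Omega))$.

\medskip
\noindent\textit{The incompressibility of the congested phase.} We argue as in \cite[Lemma 2.1]{LM}. Take $b=Z^k$ in \eqref{ren} and divide by $k-1$. Since $0\le Z\le1$, we get $\int_Q\varphi Z^k\Div\vu=O(1/k)$ for each $\varphi\in C_c^\infty(Q)$. Letting $k\to\infty$ shows that $\Div\vu=0$ a.e. on $\{Z=1\}=\{\vr=\vrs\}$.

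\medskip
\noindent\textit{The condition $(\vrs-\vr)\pi=0$.} The function $g=\vrs-\vr=\vrs(1-Z)$ satisfies $0\le g\le M(1-Z)$. By \eqref{complZ}, $\int_Kg^\eta\dpi\to0$ for every compact $K\subset Q$ and every mollifier. Let $K'\subset Q$ be a compact neighbourhood of $K$, and let $\check\omega(y)=\omega(-y)$. For small $\eta$, Fubini's theorem gives
\[
\int_Kg\,\pi^\eta\le\int_{K'}g*\check\omega_\eta\dpi,\qquad\int_Kg^\eta\pi^\eta\le\int_{K'}g*(\omega*\check\omega)_\eta\dpi.
\]
Both right-hand sides tend to zero, because $\check\omega$ and $\omega*\check\omega$ are mollifiers too. The three products in Definition \ref{Def}(iii) are nonnegative, so they tend to zero locally in total variation, and hence in $\mathcal D'(Q)$.

Together with \eqref{cont}, \eqref{kin}, and the relations \eqref{weakmom} and \eqref{energy} established in Section \ref{Sec:lim}, this proves Theorem \ref{Th:main}. $\Box$

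\end{document}
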